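\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\hk}{hyper-K\"ahler }
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\title[The intermediate Jacobian fibration by deformation]{The intermediate Jacobian fibration of a cubic fourfold as a deformation of O'Grady's tenfold}
\author{Claude}
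\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a new proof of Sacc\`a's theorem that the intermediate Jacobian fibration of \emph{every} smooth cubic fourfold extends to a Lagrangian fibration on a smooth projective \hk manifold. We deform a moduli space of sheaves on a K3 surface, find the cubic fourfold as the tangent cone of the relative theta divisor along the zero section, and pass to limits using the Torelli theorem. The argument needs neither the Laza--Sacc\`a--Voisin compactification nor the minimal model program, and it never examines a singular hyperplane section.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The smooth hyperplane sections of a smooth complex cubic fourfold $X\subset\P^5$ are parametrized by an open subset $U$ of $B=(\P^5)^\vee$. Their intermediate Jacobians form a family $\pi_U:J_U\to U$ of principally polarized abelian fivefolds, which is a Lagrangian fibration by Donagi--Markman \cite{DM}. For general $X$, Laza, Sacc\`a and Voisin \cite{LSV} completed $J_U$ to a \hk manifold by means of relative compactified Prym varieties. Sacc\`a removed the generality assumption \cite[Theorems 1 and 1.6]{Sa1}, and the purpose of this paper is to reprove her result.

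\begin{thmintro}[Theorem \ref{main}]\label{intro}
For every smooth cubic fourfold $X$ there are a smooth projective \hk manifold $J$ of OG$10$-type and a flat morphism $\pi:J\to B$ whose restriction over $U$ is $\pi_U:J_U\to U$.
\end{thmintro}

The proof in \cite{Sa1} starts from \cite{LSV} and from the degeneration results of \cite{KLSV}. A second proof \cite{Sa2} avoids the Prym construction. Both proofs first extend $J_U$ and its symplectic form over the one-nodal hyperplane sections, and use that the form extends holomorphically to any smooth compactification. They then run a minimal model program over $B$ and prove that it terminates. Finally, they use Namikawa's deformation theory and a comparison with a known \hk manifold to show that the outcome is smooth.

We need none of these steps. Instead of compactifying $J_U$, we recognize it inside manifolds that are smooth and compact from the start. This is done in two steps.

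First, let $M_0\to B$ be O'Grady's resolution of the relative compactified Jacobian of the genus $5$ curves on a K3 surface of degree $2$. The theta line bundle restricts to $\mc O(-3)$ on the zero section. On each deformation that preserves the fibration and this line bundle, the theta divisor is therefore forced to be triple along the section, and its tangent cone is an element of
\[
H^0\big(B,(\Sym^3T_B)(-3)\big)=H^0(\P^5,\mc O(3)).
\]
So every such deformation comes with a cubic fourfold. We show that the very general one is the intermediate Jacobian fibration of its cubic, and that the cubics obtained have $20$ moduli.

Second, we specialize to an arbitrary smooth cubic. The Fano variety of lines shows that the periods converge and that the volume form stays nondegenerate. The Torelli theorem provides a smooth limit on which the class of the fibration is nef, and a computation of intersection numbers shows that the fibration extends to it.

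The main results we quote are O'Grady's construction, the deformation theorems of Matsushita and Voisin, Casalaina-Martin's theorem on theta divisors with a triple point, and the global Torelli theorem with the Amerik--Verbitsky description of the K\"ahler cone. They are substantial, but none of them is about cubic fourfolds or about compactifying fibrations. They are stated where they are needed. No result of \cite{LSV,KLSV,Sa1,Sa2} is used, and we do not revisit the theorems of \cite{Sa1} on birational models and on the Mordell--Weil group.

Several of the ideas have earlier sources. The manifold $M_0$ appears as a limit of intermediate Jacobian fibrations in \cite{KLSV} and, with its section and theta divisor, in \cite[\S\S2, 4]{Sa1}, both building on Collino \cite{Co}. Its deformations with a section were considered by Oguiso \cite{Og}, and are identified in \cite{Sa1} as a consequence of \cite{LSV}. Filling a degeneration by the Torelli theorem and cycle spaces is a method of \cite{KLSV}, and our comparison of two limits is a variant of the Matsusaka--Mumford argument \cite{MM}. Nef isotropic classes in families are studied in much greater generality in \cite{Ma3,SV}; we give a direct proof of the case we need. To our knowledge, the construction of the cubic fourfold as a tangent cone, and its use to prove existence, are new.

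\subsection*{Plan of the paper}
Section \ref{sec1} fixes notation and reduces Theorem \ref{intro} to a birational statement. Section \ref{sec2} contains the deformation argument and Section \ref{sec3} the specialization. A reader who takes the main theorem of \cite{LSV} as known, as is done in \cite{Sa1}, can skip Section \ref{sec2}.

\section{The intermediate Jacobian fibration}\label{sec1}

Let $W=H^0(\P^5,\mc O(1))$, so that $B$ is the space of lines in $W$. For $b=[h]\in B$ let $\P^4_b=\{h=0\}$. Since $T_bB=\Hom(\C h,W/\C h)$, the space of lines in $T_b^*B$ is $\P^4_b$. For any nonzero $f\in\Sym^3W$ we set $X=\{f=0\}$ and $Y_b=X\cap\P^4_b$. We let $U$ be the set of $b$ for which $Y_b$ is a smooth cubic threefold, and $J_U\to U$ the family of the $\Jac(Y_b)$. In this section $X$ may be singular. Throughout, $q$ is the Beauville--Bogomolov form of a \hk (that is, irreducible holomorphic symplectic) manifold.

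\begin{thm}\label{threefolds}
Let $Y\subset\P^4$ be a smooth cubic threefold.
\begin{enumerate}
\item \cite{CG,Be} The residue map $H^0(\P^4,\mc O(1))\to H^{2,1}(Y)$ is an isomorphism, so the space of lines in $T_0\Jac(Y)$ is $\P^4$. The theta divisor has exactly one singular point, which we place at the origin. It is a triple point with projectivized tangent cone $Y$.
\item \cite{CG} The lines of $Y$ cover $Y$ and form a smooth connected surface $F(Y)$. The Abel--Jacobi map $F(Y)\to\Jac(Y)$ induces an isomorphism on holomorphic $1$-forms.
\item \cite[Cor.~2.2.4]{CM} An indecomposable principally polarized abelian fivefold whose theta divisor has a triple point is a hyperelliptic Jacobian or the intermediate Jacobian of a smooth cubic threefold.
\end{enumerate}
\end{thm}

The next lemma is a form of the Donagi--Markman construction.

\begin{lemma}\label{closed}
One can write $\Jac(Y_b)=T_b^*B/\Gamma_b$ for $b\in U$, in such a way that the lattices $\Gamma_b$ are locally generated by closed holomorphic $1$-forms and the projectivized tangent cone of the theta divisor is $Y_b\subset\P^4_b$.
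\end{lemma}

\begin{proof}
Let $\Omega$ generate $H^0(K_{\P^5}(6))$. Send the tangent vector $h\mapsto v$ to the residue of $(v/h)\,\Omega/f^2$, taken along $\P^4_b$ and then along $Y_b$. By Theorem \ref{threefolds}(1) this is an isomorphism $T_bB\cong H^{2,1}(Y_b)$, and it gives the stated tangent cone. The $1$-form defined by $\gamma\in H_3(Y_b,\Z)$, pulled back to $W\setminus\{0\}$, is a constant multiple of
\[
\int_{x\in\tilde\gamma}\frac{dh(x)}{h(x)}\,\frac{\Omega}{f^2},
\]
where $\tilde\gamma\subset\P^5\setminus(X\cup\P^4_b)$ is the iterated tube over $\gamma$ and $d$ is taken with respect to $h$. The cycle $\tilde\gamma$ can be kept fixed when $h$ moves slightly, so this form is closed.
\end{proof}

\begin{defin}
The cubic $X$ is \emph{good} if $U\neq\emptyset$ and $J_U$ is birational over $B$ to a projective \hk manifold $M$ of OG$10$-type equipped with a morphism $\pi:M\to B$.
\end{defin}

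Such a $\pi$ is surjective with connected fibers. By Matsushita \cite{Ma1} all its fibers are Lagrangian, so it is equidimensional and hence flat.

\begin{lemma}\label{biriso}
If $X$ is good, the birational map $\psi:\pi^{-1}(U)\dashrightarrow J_U$ is an isomorphism.
\end{lemma}

\begin{proof}
The source is smooth, and the fibers of the proper morphism $\pi_U$ contain no rational curves. So $\psi$ is a morphism, and it is proper. Locally over $U$ both canonical bundles are trivial, and the Jacobian determinant of $\psi$ is a function, necessarily pulled back from the base. If it vanished over a divisor $D$, the image of the exceptional locus of $\psi$ would contain the divisor $\pi_U^{-1}(D)$, which is impossible. Thus $\psi$ is \'etale, proper and birational.
\end{proof}

It remains to prove that every smooth cubic fourfold is good.

\section{Deformations of a moduli space of OG$10$-type}\label{sec2}

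\subsection{The moduli space and its theta divisor}
Let $S$ be a K3 surface with $\Pic(S)=\Z C$, where $C$ is ample and $C^2=2$. The curves in $|2C|$ have genus $5$, and we fix an isomorphism $|2C|\cong B$. Let $\bar M$ be the moduli space of semistable sheaves on $S$ with Mukai vector $v=(0,2C,-4)$.

\begin{thm}[\cite{OG,LS,Ra,PR1,PR2}]\label{og}
The projective variety $\bar M$ is smooth at stable sheaves. The blow-up $M_0$ of its reduced singular locus is a \hk manifold of OG$10$-type, with $b_2=24$. If $\Sigma$ is the exceptional divisor, there is an orthogonal decomposition $H^2(M_0,\Q)=H^2(\bar M,\Q)\oplus\Q\Sigma$, and the Hodge structure $H^2(\bar M,\Q)$ is isomorphic to $v^\perp\subset H^*(S,\Q)$.
\end{thm}

Let $\pi_0:M_0\to\bar M\to B$ be the support morphism and $L=\pi_0^*\mc O(1)$. The sheaves $F$ parametrized by $\bar M$, and their stable factors, satisfy $\chi(F(C))=0$. Hence $\det R\Gamma(F(C))^{-1}$ and its canonical section descend to $\bar M$ (see \cite[\S8.1]{HL}). Let $\Theta$ and $\vartheta$ be their pullbacks to $M_0$. On the fiber $\Pic^0(D)$ over a smooth curve $D$, the section $\vartheta$ cuts out the theta divisor $\{F:h^0(F(C))>0\}$.

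The rational $(1,1)$-classes in $v^\perp$ form a plane, which is therefore $\langle L,\Theta\rangle$. In particular some combination of $L$ and $\Theta$ is ample on $\bar M$, and so $\Theta$ is $\pi_0$-nef and $\pi_0$-big.

\begin{lemma}\label{central}
The map $D\mapsto\mc O_D$ defines a section of $\pi_0$ whose image $P$ is disjoint from $\Sigma$. Moreover, $\Theta|_P\cong\mc O(-3)$ and $H^1(M_0,\Theta)=0$.
\end{lemma}

\begin{proof}
A proper pure one-dimensional quotient of $\mc O_D$ has the form $\mc O_{C'}$ with $C'\in|C|$, and $\chi(\mc O_{C'})=-1>-2=\chi(\mc O_D)/2$. So $\mc O_D$ is stable for every $D\in|2C|$, which gives the section. On $S\times B$ the universal curve $\mc D$ has the resolution
\[
0\to\mc O_S(-C)\boxtimes\mc O(-1)\to\mc O_S(C)\boxtimes\mc O\to\mc O_{\mc D}(C)\to0 .
\]
The only nonzero cohomology groups of $\mc O_S(\pm C)$ are $H^0(C)$ and $H^2(-C)$, both of dimension $3$. So the determinant of cohomology of $\mc O_{\mc D}(C)$ is $\mc O(3)$, and $\Theta|_P\cong\mc O(-3)$.

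By relative Kawamata--Viehweg vanishing, $R^i\pi_{0*}\Theta=0$ for $i>0$. As $\pi_0$ is flat, $\pi_{0*}\Theta$ is then a line bundle on $B\cong\P^5$, and $H^1(M_0,\Theta)=H^1(B,\pi_{0*}\Theta)=0$.
\end{proof}

\subsection{The cubic fourfold as a tangent cone}
Let $\Def$ be the locus in the deformation space of $M_0$ where $L$ and $\Theta$ remain of type $(1,1)$. It is a ball of dimension $20$, which we shrink as needed. The manifolds $M_t$, $t\in\Def$, are projective by Huybrechts' criterion \cite{Hu}, since $\langle L,\Theta\rangle$ contains a class of positive square.

We use two facts about small deformations of a \hk manifold. A Lagrangian fibration over $\P^n$ deforms over the locus where the pullback of $\mc O(1)$ remains of type $(1,1)$ \cite{Ma2}. A Lagrangian submanifold deforms over the locus where the class of the symplectic form restricts to zero on it \cite{Vo}.

The first fact gives a family of fibrations $\pi_t:M_t\to B$. The submanifold $P\cong\P^5$ is Lagrangian. The class of a line in $P$, viewed in $H^2(M_0,\Q)$ by means of $q$, is of type $(1,1)$ and orthogonal to $\Sigma$, so it lies in $\langle L,\Theta\rangle$. Hence $P$ deforms over $\Def$ to a family of sections $P_t$ of $\pi_t$. Since $H^1(M_0,\Theta)=0$, the section $\vartheta$ extends to a family of sections $\vartheta_t$ of the line bundles $\Theta_t$.

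Fix symplectic forms on the $M_t$ depending holomorphically on $t$. They identify the normal bundle of $P_t$, which is the vertical tangent bundle along $P_t$, with $T^*B$. By the Arnold--Liouville theorem the smooth fibers of $\pi_t$, with origin on $P_t$, are
\[
A_b=T_b^*B/\Gamma'_b,
\]
where $\Gamma'$ is locally generated by closed holomorphic $1$-forms. They are principally polarized by $\Theta_t$, and the general one is indecomposable, because this holds for $t=0$.

\begin{prop}\label{cone}
There are nonzero cubics $f_t\in\Sym^3W$, depending holomorphically on $t\in\Def$, with the following property. For general $b$, the theta divisor $\{\vartheta_t=0\}\cap A_b$ has a triple point at the origin, with projectivized tangent cone $\{f_t=0\}\cap\P^4_b$.
\end{prop}

\begin{proof}
If $\vartheta_t$ vanishes to order at least $k$ along $P_t$, its term of order $k$ is a section of $(\Sym^kT_B)(-3)$. The Euler sequence gives
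\[
0\to\Sym^{k-1}W\otimes\mc O(k-4)\to\Sym^kW\otimes\mc O(k-3)\to(\Sym^kT_B)(-3)\to0 .
\]
So the space of sections is zero for $k<3$ and is $\Sym^3W$ for $k=3$. Thus $\vartheta_t$ vanishes to order at least $3$ along $P_t$, and we let $f_t$ be its term of order $3$. The value of this section at $b$ is the restriction of $f_t$ to $\P^4_b$. For $t=0$ and a smooth curve $D$, Riemann's singularity theorem says that the multiplicity at the origin is $h^0(\mc O_D(C))=3$. Hence $f_0\ne0$, and $f_t\neq0$ for small $t$.
\end{proof}

Let $\Def^\circ\subset\Def$ be the set where $M_t$ has Picard number $2$. Its complement is a countable union of hypersurfaces. The following lemma should be compared with the work of Sawon \cite{Saw} on Lagrangian fibrations by Jacobians.

\begin{lemma}\label{nothyp}
For $t\in\Def^\circ$, the general fiber of $\pi_t$ is not a hyperelliptic Jacobian.
\end{lemma}

\begin{proof}
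Suppose that the general $A_b$ is the Jacobian of a curve $C_b$ with hyperelliptic involution $\iota$. The map $u:C_b\to A_b$, $x\mapsto x-\iota x$, is birational onto its image and induces an isomorphism on holomorphic $1$-forms. By the Torelli theorem for curves, its image depends only on the polarized abelian variety $A_b$. Let $\ell\subset B$ be a general line, with affine coordinate $s$. The curves $u(C_b)$ sweep out a surface in the smooth projective variety $\pi_t^{-1}(\ell)$. Let $R$ be a resolution of this surface.

We claim that $p_g(R)\le1$. Along the general fiber, a holomorphic $2$-form $\alpha$ on $R$ equals $ds\wedge u^*\xi_b$ for a unique invariant $1$-form $\xi_b$ on $A_b$. This defines a rational $2$-form $\beta=ds\wedge\xi$ on $\pi_t^{-1}(\ell)$. Its pullback by the dominant sum map from the fivefold fiber product $R\times_\ell\dots\times_\ell R$ is $\sum_i\mathrm{pr}_i^*\alpha$, which is holomorphic on a resolution. Hence $\beta$ is holomorphic. Evaluating $\beta$ along the zero section, on a vector tangent to the section and a vertical vector, gives a global section of
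\[
\Omega^1_\ell\otimes T_B|_\ell\cong\mc O\oplus\mc O(-1)^{\oplus4}.
\]
This section is generically $ds\otimes\xi_b$, so it determines $\alpha$. The claim follows.

The symplectic form of $M_t$ does not vanish on $R$, since its contraction with a lift of $\partial/\partial s$ is a nonzero $1$-form on $A_b$. So $p_g(R)=1$. Moreover, the transcendental part of $H^2(M_t,\Q)$, which is an irreducible Hodge structure of dimension $22$, embeds into that of $H^2(R,\Q)$. But the minimal model $R'$ of $R$ has $K_{R'}^2\ge0$, and Noether's formula gives
\[
b_2(R')=22-8h^{1,0}(R')-K_{R'}^2\le22 .
\]
As $R'$ is projective, its transcendental part has dimension at most $21$. This is a contradiction, because the transcendental part is a birational invariant.
\end{proof}

\begin{prop}\label{recognize}
For $t\in\Def^\circ$, the manifold $M_t$ is birational over $B$ to the intermediate Jacobian fibration of $X_t=\{f_t=0\}$. In particular $X_t$ is good.
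\end{prop}

\begin{proof}
By Proposition \ref{cone}, Lemma \ref{nothyp} and Theorem \ref{threefolds}(3), for $b$ in a dense Zariski open set $U'$ the fiber $A_b$ is the intermediate Jacobian of a smooth cubic threefold. By Theorem \ref{threefolds}(1) this threefold is the projectivized tangent cone $Y_b=X_t\cap\P^4_b$. So $Y_b$ is smooth, and there is a polarized isomorphism $A_b\to\Jac(Y_b)$ whose differential induces the identity of $\P^4_b$. In the notation of Lemma \ref{closed}, this says that
\[
\lambda(b)\,\Gamma'_b=\Gamma_b\qquad\text{for some }\lambda(b)\in\C^* .
\]
Over a ball in $U'$ there are countably many isomorphisms of polarized local systems $\Gamma'\to\Gamma$, and each is given by a scalar over a closed analytic subset. These subsets cover the ball, so one of them is the whole ball. There we may take $\lambda$ holomorphic.

For a local section $\gamma$ of $\Gamma'$, both $\gamma$ and $\lambda\gamma$ are closed, so $d\lambda\wedge\gamma=0$. These sections span $T^*B$, hence $\lambda$ is constant. By analytic continuation, multiplication by $\lambda$ is an isomorphism between the two polarized abelian schemes over all of $U'$. It is algebraic, being a holomorphic section of the finite $U'$-scheme of polarized isomorphisms.
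\end{proof}

\begin{cor}\label{many}
Every smooth cubic fourfold lies in a pencil with uncountably many good members.
\end{cor}

\begin{proof}
The map $\Phi:\GL(W)\times\Def\to\Sym^3W$, $(g,t)\mapsto g\cdot f_t$, goes between manifolds of the same dimension $36+20=56$. Suppose that it is nowhere a local isomorphism. Choose $t\in\Def^\circ$ such that the rank of $\Phi$ is maximal at $(1,t)$. The fiber through $(1,t)$ then contains a nonconstant holomorphic disk $(g_s,t_s)$ centered at that point.

For all but countably many $s$ we have $t_s\in\Def^\circ$, and then $M_{t_s}$ is birational to $M_t$ by Proposition \ref{recognize}. Birational \hk manifolds have Hodge isometric lattices $H^2$ \cite{Hu}, so only countably many periods occur. By local Torelli, $t_s$ is constant. Thus the $g_s$ preserve $f_t$, and they induce uncountably many birational automorphisms of $M_t$. This is impossible, since the group of birational automorphisms acts on $H^2(M_t,\Z)$ with finite kernel \cite[\S9]{Hu}.

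Hence $\Phi$ is a local isomorphism somewhere. So there is a ball in $\Sym^3W$ in which every cubic outside a countable union of analytic hypersurfaces is good. Join the given cubic to a point of the ball outside this union.
\end{proof}

\section{Specialization to an arbitrary smooth cubic fourfold}\label{sec3}

\begin{thm}\label{main}
Every smooth cubic fourfold $X$ is good. Consequently $J_U$ has a smooth projective \hk compactification of OG$10$-type, with a flat morphism to $B$ extending $\pi_U$.
\end{thm}

The proof is given at the end of the section. By Corollary \ref{many}, $X$ is the fiber $\mc X_0$ of a family $\mc X\to T$ of smooth cubics over a smooth connected curve, with uncountably many good fibers. Let $V\subset B\times T$ parametrize the smooth hyperplane sections, and let $\mc A\to V$ be the family of their intermediate Jacobians. Then $\mc A\to T$ is smooth and $\mc A_0=J_U$.

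These data are defined over a countable algebraically closed field $k\subset\C$, and some good fiber lies over a point that is not in $T(k)$. Its compactification is defined over a finitely generated extension of $k(T)$, so it spreads out over a variety dominating $T$. Taking a multisection, we may assume, after a finite base change and shrinking $T$ around $0$, that over $T^*=T\setminus\{0\}$ there is a smooth projective family of manifolds of OG$10$-type
\[
\mc J\to B\times T^*\to T^*
\]
that coincides with $\mc A$ over $V\cap(B\times T^*)$. Let $L$ now denote the pullback of $\mc O_B(1)$ to $\mc J$, and let $H$ be a class that is ample over $T^*$. We work over a disk $\Delta\subset T$ centered at $0$. We shrink it, and replace it by finite covers ramified at $0$, without changing notation.

\subsection{Periods and volume forms}

\begin{lemma}\label{periods}
After a base change, there are a marking $H^2(\mc J_t,\Z)\cong\Lambda$ over $\Delta^*$ and symplectic forms $\sigma_t$ on $\mc J_t$, $t\neq0$, such that:
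\begin{enumerate}
\item the classes $[\sigma_t]$ extend to a holomorphic map $\Delta\to\Lambda_\C\setminus\{0\}$, whose projectivization $t\mapsto p_t$ takes values in the period domain;
\item the forms $\sigma_t^5$ extend to a nowhere vanishing section of $\omega_{\mc A/\Delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Fano varieties of lines $F(\mc X_t)$ form a smooth family of \hk fourfolds \cite{BD}. Choose symplectic forms $\tau_t$ on them, holomorphic in $t\in\Delta$. The incidence variety $\mc F_t=\{(\ell,b):\ell\subset\mc X_t\cap\P^4_b\}$ is a $\P^3$-bundle over $F(\mc X_t)$, so $H^{2,0}(\mc F_t)=\C\tau_t$. For $(b,t)\in V$, its fiber over $b$ is the Fano surface $F_b$ of the hyperplane section. Taking the Abel--Jacobi class of $3\ell$ minus a plane section defines a morphism $a:\mc F|_V\to\mc A$ over $V$. By Theorem \ref{threefolds}(2), it induces isomorphisms
\begin{equation}\label{oneforms}
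a^*:H^0(\mc A_{b,t},\Omega^1)\xrightarrow{\ \sim\ }H^0(F_b,\Omega^1).
\end{equation}
In particular, for $t\neq0$ the image of $a:\mc F_t\dashrightarrow\mc J_t$ has dimension greater than $5$, so it is not isotropic. We can therefore normalize $\sigma_t$ by $a^*\sigma_t=\tau_t$.

(1) The closure of the graph of $a$ gives a morphism of variations of Hodge structure $a^*:H^2(\mc J_t,\Q)\to H^2(\mc F_t,\Q)$ over $\Delta^*$, and the target has trivial monodromy. The kernel has no $(2,0)$-part, so $N=\ker a^*+\Q H$ consists of divisor classes. By the Hodge index theorem $q$ is nondegenerate on $N$, and the monodromy, which fixes $H$, has finite order on $N$. On $N^\perp$ the map $a^*$ is injective, so the monodromy is trivial there. A base change thus gives a marking.

The class $[\sigma_t]\in N^\perp_\C$ is the preimage of $[\tau_t]$ under a constant injective linear map, so it extends holomorphically, with nonzero value at $0$. The limit lies in the period domain, because a polarized period map on $\Delta^*$ with trivial monodromy extends to $\Delta$ \cite[Theorem 9.5]{Gr}.

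(2) For $t\ne0$ the fibers of $\mc A_t\to B$ are Lagrangian. Contraction with $\sigma_t$ therefore defines a map $c:T_bB\to H^0(\mc A_{b,t},\Omega^1)$, and $\sigma_t^5$ is $\det c$ up to a universal constant. Under (\ref{oneforms}), the map $c$ becomes
\[
v\longmapsto\tau_t(\tilde v,\cdot)|_{F_b},
\]
where $\tilde v$ is any local lift of $v$ to $\mc F_t$. We have $\tau_t|_{F_b}=0$ for $t\neq0$, hence also for $t=0$. So this formula defines a map of vector bundles over all of $V|_\Delta$, and it suffices to show that it is injective at every point.

Suppose that $c(v)=0$. As $F_b$ is Lagrangian in $F(\mc X_t)$, the image of $\tilde v$ in the tangent space of $F(\mc X_t)$ is tangent to $F_b$. So $(0,v)$ is tangent to $\mc F_t\subset F(\mc X_t)\times B$ at $(\ell,b)$, for every $\ell\in F_b$. This means that $v$, viewed as a linear form on $\P^4_b$, vanishes on every line of the cubic threefold. These lines cover the threefold, so $v=0$.
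\end{proof}

\subsection{A smooth limit on which $L$ is nef}
Let $\mathfrak M$ be the connected component of the moduli space of marked \hk manifolds that contains the $\mc J_t$. It determines, continuously in the period $p$, a positive cone $\mc C_p$ in the space $p^\perp\cap\Lambda_\R$ of real $(1,1)$-classes. We use the Torelli theorem in the following form (see also \cite[\S2.1]{SV}).

\begin{thm}[\cite{Hu,Ve,Mar,AV1,AV2}]\label{torelli}
There are a set $\mc W\subset\Lambda$ and a constant $K$, with $-K\le q(z)<0$ for all $z\in\mc W$, such that the following holds. Call \emph{walls} for $p$ the hyperplanes $z^\perp$ with $z\in\mc W\cap p^\perp$, and \emph{chambers} the components of their complement in $\mc C_p$. Then taking the period and the K\"ahler cone gives a bijection from $\mathfrak M$ to the set of pairs consisting of a point $p$ of the period domain and a chamber of $\mc C_p$.
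\end{thm}

Because of the bound $K$, only finitely many $z\in\mc W$ are orthogonal to some member of a given compact family of positive $3$-spaces. In particular the walls are locally finite.

\begin{lemma}\label{filling}
After a base change, there is a smooth proper family $\mc N\to\Delta$ of marked \hk manifolds with periods $p_t$, such that $\mc N_0$ is projective and $L$ is nef on $\mc N_0$. Moreover, there is an isomorphism of marked families $\varphi:\mc J|_{\Delta^*}\to\mc N|_{\Delta^*}$ that is meromorphic over $\Delta$.
\end{lemma}

The last condition means that $\varphi$ extends to a bimeromorphic map $\bar{\mc J}|_\Delta\dashrightarrow\mc N$, where $\bar{\mc J}\to T$ is a projective model of $\mc J$.

\begin{proof}
We have $q(L)=0$ and $q(H,L)>0$. Adding a multiple of $L$ to $H$, we may assume that $q(H)>K\,q(H,L)^2$. Suppose that a wall $z^\perp$ for $p_0$ contains $H_s=H+sL$ for some $s\ge0$. The real $(1,1)$-classes orthogonal to $H_s$ form a negative definite space. The Cauchy--Schwarz inequality for $z$ and the projection of $L$ to this space gives
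\[
q(z,L)^2\le K\,\frac{q(H,L)^2}{q(H_s)}<1 .
\]
So $q(z,L)=0$: a wall that meets the ray $\{H_s\}_{s\geq0}$ contains it. Choose a chamber of $\mc C_{p_0}$ whose closure contains $H$. This closure then contains the ray, and hence $L$. Let $\mc N_0$ be the corresponding manifold. It is projective because $q(H)>0$ \cite{Hu}, and $L$ is nef on it. By local Torelli it is the central fiber of a family $\mc N\to\Delta$ with periods $p_t$.

By the finiteness noted above, there is a ball around $H$ in $\Lambda_\R$ such that, for small $t$, every wall for $p_t$ that meets the ball contains $H$. For $t\ne0$ there is no such wall, since $H$ is ample on $\mc J_t$. The ball contains a K\"ahler class of $\mc N_0$, and therefore one of $\mc N_t$ for small $t$. So $\mc N_t$ and $\mc J_t$ have the same K\"ahler cone for $t\neq0$, and they are isomorphic as marked manifolds.

The graphs of these isomorphisms are points of the relative cycle space of $\bar{\mc J}\times_\Delta\mc N$ over $\Delta$. This space has countably many irreducible components. Each is proper over $\Delta$ by Bishop's theorem, as the fibers carry a continuous family of K\"ahler forms (see \cite{Fu}). Choose a component containing uncountably many of the graphs. The cycles near a graph are again graphs of marked isomorphisms, at most one for each $t$, because the manifolds have no nonzero holomorphic vector fields. So the component is a curve, finite and surjective over $\Delta$, and its points outside a discrete set are such graphs. Base change to a branch of its normalization over $0$ gives $\varphi$.
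\end{proof}

\subsection{Extending the fibration}

\begin{lemma}\label{free}
Let $\mc N\to\Delta$ be a smooth proper family of connected tenfolds with $\mc N_0$ projective. Let $\rho:\mc N\dashrightarrow\P^5$ be the map defined by six sections of a line bundle $L$. Assume that for $t\ne0$ the sections have no common zero on $\mc N_t$, and that $\rho|_{\mc N_t}$ has connected fibers. If $\rho|_{\mc N_0}$ is dominant and $L|_{\mc N_0}$ is nef, then the sections have no common zero on $\mc N_0$.
\end{lemma}

\begin{proof}
Let $G\subset\mc N_0\times\P^5$ be the blow-up of the base scheme in $\mc N_0$. Let $g:G\to\P^5$ be the projection and $D=g^*\mc O(1)$. On $G$ we have $L=D+E$ with $E$ an effective Cartier divisor, and we must show that $E=0$. Let $A_0$ be very ample on $\mc N_0$, so that $A=A_0+D$ is very ample on $G$.

The cohomology class $L^6$ vanishes on $\mc N_t$, hence on $\mc N_0$. Therefore
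\[
0=(L^6-D^6)A_0^4=\sum_{i=0}^5E\,L^iD^{5-i}A_0^4 .
\]
All terms are nonnegative, since $L$, $D$ and $A_0$ are nef. Thus $ED^5A^4=ED^5A_0^4=0$, which means that $E$ misses the general fiber $F$ of $g$. So $F$ is a compact fiber of $\rho|_{\mc N_0}$ along which $\rho|_{\mc N_0}$ is defined and submersive. By Ehresmann's theorem it deforms to an open and closed subset of the corresponding fiber of $\rho|_{\mc N_t}$, that is, to the whole fiber. Hence $F$ has class $L^5$, and
\[
0=(L^5-D^5)A_0^5=\sum_{i=0}^4E\,L^iD^{4-i}A_0^5 .
\]
It follows that $ED^4A_0^5=0$, and so $ED^4A^5=0$.

We conclude as in the usual proof of the negativity lemma. Suppose that $E\neq0$. Then $m=\dim g(E)\le3$. Cut $G$ by the pullbacks of $m$ general hyperplanes of $\P^5$ and by $8-m$ general members of $|A|$. On the resulting irreducible surface, $D^2>0$, $DE=0$ and $AE>0$. So $E^2<0$ there, by the Hodge index theorem. But $E^2=E(L-D)=EL\ge0$, a contradiction.
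\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mc N$ and $\varphi$ be as in Lemma \ref{filling}. By Lemma \ref{periods}(1), the classes $[\sigma_t]$ define a relative symplectic form $\sigma_{\mc N}$ on all of $\mc N\to\Delta$, and $\varphi^*\sigma_{\mc N}=\sigma_t$ on $\mc J_t$ for $t\ne0$.

View $\varphi$ as a meromorphic map $\mc A|_\Delta\dashrightarrow\mc N$. Since $\mc A$ is smooth and $\mc N$ is proper over $\Delta$, it is holomorphic outside a subset of codimension at least $2$. In particular its domain meets $\mc A_0=J_U$. By continuity, $\varphi^*\sigma_{\mc N}^5$ agrees on this domain with the nowhere vanishing form of Lemma \ref{periods}(2). So $\varphi$ is a local isomorphism there. Being injective over $\Delta^*$, it is injective on the whole domain. It therefore restricts to a bimeromorphic map $\varphi_0:J_U\dashrightarrow\mc N_0$, which is birational by Chow's theorem.

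Composing $\varphi^{-1}$ with the projection to $B$ gives a meromorphic map $\rho:\mc N\dashrightarrow B$, holomorphic over $\Delta^*$. As $\mc N$ is smooth, $\rho$ is defined by six sections of a line bundle of class $L$, whose common zeros form a proper subset of $\mc N_0$. The restriction $\rho|_{\mc N_0}=\pi_U\circ\varphi_0^{-1}$ is dominant, so it is a morphism by Lemma \ref{free}. Thus $X$ is good. By Lemma \ref{biriso} and the remark preceding it, $J=\mc N_0$ and $\pi=\rho|_{\mc N_0}$ have all the required properties.
\end{proof}

\end{document}
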